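# A short proof of the Fife–Oxley characterizations of laminar matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fife and Oxley characterized laminar matroids by excluded minors, by a condition on circuits, and by a recursive construction. We prove all three theorems with one lemma and one cycle of four short implications. The proof uses only elementary facts about bases, closure and contraction.

## 1. Introduction

Matroids are finite, and terminology follows Oxley [4]. A family 𝒜 of subsets of E is *laminar* if, of any two members that meet, one contains the other. A matroid on E is *laminar* if there are a laminar family 𝒜 and real capacities c(A) ≥ 0 such that

> I is independent if and only if |I ∩ A| ≤ c(A) for all A ∈ 𝒜.

The pair (𝒜, c) is a *presentation* of the matroid. For r ≥ 3, let Yᵣ be the truncation to rank r of the parallel connection of two r-element circuits. A set X *spans* a set X′ if X′ ⊆ cl(X), or equivalently cl(X′) ⊆ cl(X).

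**Theorem** (Fife and Oxley [2]). *The following are equivalent for a matroid M.*

- **(a)** *M is laminar.*
- **(b)** *Of any two circuits of M that meet, one spans the other.*
- **(c)** *M has no minor isomorphic to Yᵣ for any r ≥ 3.*
- **(d)** *M can be built from the empty matroid by adding coloops, truncating, and taking direct sums.*

### Previous work

The equivalences of (a) with (b), (c) and (d) are Theorems 1.1, 1.2 and 1.5 of [2], in the numbering of the arXiv version. See also Fife's dissertation [1]. The excluded-minor theorem (a) ⇔ (c) parallels a theorem of Oxley, Prendergast and Row [5] on nested matroids. The sequel [3] treats larger classes and quotes [2] for the laminar case. I know of no earlier proof other than that of Fife and Oxley.

Their proof of the excluded-minor theorem has four stages.

1. They develop canonical presentations (2.2–2.6).
2. They prove (a) ⇔ (b), showing that the closures of circuits form a laminar family when there are no loops.
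3. They prove that the class is minor-closed by computing presentations of deletions and contractions (Lemma 3.1).
4. They identify the excluded minors in five claims.

The constructive theorem has a separate proof. It also uses the uniqueness of canonical presentations and a result on connected laminar matroids (2.7, 2.8 and 2.12).

### What is new

The contribution of this note is a shorter proof, based on minimizing a different obstruction. Call two circuits *incomparable* if neither spans the other.

**Definition.** A *crossing pair* is an ordered pair (C, D) of incomparable circuits such that D meets cl(C).

The circuits themselves need not meet. This has two benefits.

- If there is no crossing pair, the closure of a largest non-spanning circuit splits M as a truncated direct sum. Induction then gives (d), and hence (a).
- A crossing pair can survive the contraction of the only element its circuits share. In a minimal example, a single contraction therefore shows both that the circuits share just one element and that they are flats.

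Canonical presentations and presentations of minors are no longer needed. Nor is a separate proof of (b) ⇒ (a) or of (a) ⇒ (d). No result of [2] or [3] is assumed.

Some ingredients do come from those papers. The argument for (a) ⇒ (b) is the easy part of [2, Lemma 2.5], applied to an arbitrary presentation. Step 1 below proves a form of a standard exercise quoted as [2, Lemma 2.9]. The deletions and contractions in Step 2 are those made in [2, Section 3], and Step 3 resembles an argument in [3, Section 3].

### Standard facts

We write X + e for X ∪ {e} and X − e for X − {e}. Besides basis augmentation and fundamental circuits, we use the following facts [4, Chapters 1 and 3].

- **(F1)** The closure of S in M/X is cl(S ∪ X) − X. Every circuit of M/X has the form C − X for a circuit C of M.
- **(F2)** Let C be a circuit with |C| ≥ 2. If x ∈ C, then C − x is a circuit of M/x. If x ∉ cl(C), then C is a circuit of M/x.
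- **(F3)** In a matroid of rank r, a set is independent if and only if it has at most r elements and contains no non-spanning circuit. This holds because spanning circuits have r + 1 elements.

The parallel connection of two r-element circuits has just one further circuit, of size 2r − 2 > r. So, by (F3), Yᵣ is determined by the following description.

> Yᵣ has rank r and exactly two non-spanning circuits. They have r elements each, share exactly one element, and cover the ground set.

These two circuits are incomparable, since their union is spanning and neither circuit is.

## 2. The lemma

**Lemma.** *A matroid with a crossing pair has a minor isomorphic to Yᵣ for some r ≥ 3.*

*Proof.* Let N be a minimal minor that has a crossing pair (C, D). Let E be its ground set and r its rank. Every set spans the loops, so incomparable circuits contain no loops.

**Step 1.** *We may assume that C meets D.*

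Choose p ∈ D ∩ cl(C) and a ∈ C − cl(D). The set C − a is a basis of cl(C). Use its elements to augment {p} to a basis B of cl(C), and let C′ be the circuit with a ∈ C′ ⊆ B + a. The set (B − p) + a consists of |C| − 1 elements of C, so it is independent. Hence p ∈ C′.

Now C′ does not span D, because C′ ⊆ cl(C). Also D does not span C′, because a ∈ C′. Replace C by C′.

**Step 2.** *If P and Q are any incomparable circuits of N with a common element p, then P ∪ Q = E, P ∩ Q = {p}, and P and Q are hyperplanes.*

The pair (P, Q) is crossing in N|(P ∪ Q), so P ∪ Q = E by minimality.

Let x ∈ Q − p. In N/p, the circuits P − p and Q − p have closures cl(P) − p and cl(Q) − p, so they are incomparable. By minimality they do not form a crossing pair, so x ∉ cl(P). As x was arbitrary, P ∩ Q = {p} and P is a flat.

In N/x, the sets P and Q − x are circuits containing p. By minimality, one spans the other there. The closure of Q − x in N/x is cl(Q) − x, which does not contain P. So P spans Q − x in N/x, which means that P + x spans E in N. Thus P is a hyperplane, and by symmetry so is Q.

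**Step 3.** *N is isomorphic to Yᵣ.*

By Step 2, the circuits C and D cover E, share exactly one element p, and are hyperplanes. So |C| = |D| = r. Moreover r ≥ 3, since otherwise {p}, and hence C, would span D.

Let Z be a non-spanning circuit other than C. It meets C, because E − C = D − p is independent. It is not contained in the hyperplane C, so C does not span Z, and C ∪ Z is spanning. As Z is non-spanning, it follows that Z does not span C.

Step 2 therefore applies to Z and C, and shows that Z is a flat containing E − C = D − p. Hence Z ⊇ D, and so Z = D. Thus C and D are the only non-spanning circuits, and N ≅ Yᵣ. ∎

## 3. Proof of the theorem

Let E be the ground set of M.

**(a) ⇒ (b).** Fix any presentation (𝒜, c). Each circuit C *violates* some A ∈ 𝒜, meaning that |C ∩ A| > c(A). Then C ∩ A is dependent, so C ⊆ A. Thus

$$r(C)\le r(A)\le c(A)<|C|=r(C)+1,\qquad\text{and so}\qquad C\subseteq A\subseteq \operatorname{cl}(C). \tag{1}$$

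If two circuits meet, then so do the sets that they violate. One of these sets contains the other, so by (1) one circuit spans the other.

**(b) ⇒ (c).** Property (b) clearly passes to restrictions. It passes to contractions by (F1): if circuits C − X and D − X of M/X meet, then so do the circuits C and D of M. One of these, say C, spans the other, and then C − X spans D − X in M/X. Since Yᵣ fails (b), it is not a minor of M.

**(c) ⇒ (d).** Use induction on |E|. The case |E| ≤ 1 is clear, as a loop is the truncation of a coloop. Let |E| ≥ 2. We claim that E has a non-empty proper subset F such that every non-spanning circuit lies in F or in E − F.

If there are no non-spanning circuits, any non-empty proper subset will do. Otherwise, let C be a largest non-spanning circuit and put F = cl(C). Suppose that a non-spanning circuit D meets both F and E − F. Then C does not span D. Nor does D span C, since that would give cl(D) ⊋ F and hence |D| > |C|. So (C, D) is a crossing pair, which by the Lemma contradicts (c). This proves the claim.

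By the claim and (F3), a set I is independent if and only if |I| ≤ r(M) and both I ∩ F and I − F are independent. Hence M is obtained from

$$M|F\;\oplus\;M|(E-F)$$

by truncating zero or more times. Both summands satisfy (c), so they satisfy (d) by induction. Therefore M satisfies (d).

**(d) ⇒ (a).** The empty family presents the empty matroid. To add a coloop, keep the same presentation. For a direct sum, take the union of the two presentations. To truncate to rank k, add the ground set to the family with capacity k, or lower its capacity to k if it is already a member. In each case the family remains laminar. ∎

## 4. Complements

The proof of the theorem is complete. We add short derivations of two related results of [2], and an example.

**Corollary.** *The class of laminar matroids is minor-closed, and its excluded minors are exactly the matroids Yᵣ with r ≥ 3.*

*Proof.* By (a) ⇔ (c), it suffices to show that Yₛ is not a minor of Yᵣ when 3 ≤ s < r. Their coranks are s − 1 and r − 1. Contracting a non-loop preserves corank, and contracting a loop is the same as deleting it. So Yₛ would have to be a minor of Yᵣ∖e for some e. But all circuits of Yᵣ∖e, with at most one exception, are spanning. Hence Yᵣ∖e satisfies (b), and therefore (c). ∎

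The uniqueness of canonical presentations [2, Theorem 2.7] follows directly from (1).

**Proposition.** *Let (𝒜, c) be a presentation of a loopless matroid with integer capacities. Suppose that no member of 𝒜 can be dropped without changing the matroid. Then 𝒜 = {cl(C) : C is a circuit}, and c(A) = r(A) for all A ∈ 𝒜.*

*Proof.* Let A ∈ 𝒜. Some set violates A and no other member of 𝒜, and so does any circuit C inside that set. By (1), C ⊆ A ⊆ cl(C) and c(A) = r(A).

Suppose that e ∈ cl(C) − A. Take a circuit Z with e ∈ Z ⊆ C + e, and a member A′ violated by Z, so that Z ⊆ A′. As e is not a loop, Z meets C. Thus A′ meets A and contains e, which forces A′ ⊋ A ⊇ C. But c(A′) < |Z| ≤ |C|, so C also violates A′, a contradiction. Hence A = cl(C).

Conversely, by (1), every circuit C satisfies C ⊆ A ⊆ cl(C) for some A ∈ 𝒜. We have just shown that A is a flat, so A = cl(C). ∎

**Example.** The following graph shows why Step 2 uses crossing pairs rather than pairs of circuits that meet. Join a vertex h to every vertex of a path v₁v₂v₃v₄. The cycles hv₁v₂v₃ and hv₂v₃v₄ are incomparable circuits that cover all the edges and share only p = v₂v₃, yet neither is a flat. After p is contracted they are disjoint, so they no longer witness a failure of (b). They still form a crossing pair, because hv₂ and hv₃ have become parallel.
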